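\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{satz}{Theorem}[section]
\newtheorem{defi}[satz]{Definition}
\newtheorem{lem}[satz]{Lemma}
\newtheorem{satzp}{Theorem}
\renewcommand{\thesatzp}{1.3$_{\mathbf p}$}
\newtheorem{satzd}{Theorem}
\renewcommand{\thesatzd}{1.3$_{\mathbf d}$}

\newcommand{\Kn}{\mathcal{K}^n}
\newcommand{\Sn}{\mathcal{S}^n}
\newcommand{\sph}{S^{n-1}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\radd}{\mathbin{\tilde{+}}}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent{\it #1:} }%
{\hfill$\blacksquare$\par\medskip}

\begin{document}

\begin{center}
{\Large\bf A Short Proof of the Volume Inequalities\\[1mm]
for Blaschke Minkowski Homomorphisms}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\footnotesize {\bf Abstract.} We give a short proof of Schuster's
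Minkowski, Aleksandrov Fenchel and Brunn Minkowski inequalities for
Blaschke Minkowski homomorphisms, for all quermassintegrals and with
their equality conditions. The symmetry identity behind them is
obtained by interchanging two congruent bodies of revolution, so that
no representation theorem, valuation theory or harmonic analysis is
needed. The polar inequalities follow from the same argument, and hold
without a parity assumption if polars are taken at the Santal\'o point.
A direct proof of the dual inequalities is included.
\end{quote}

\section{Introduction and Statement of Main Results}

Throughout, $n\geq 3$ and $\Kn$ is the set of compact convex subsets of
$\mathbb{R}^n$ with interior points, equipped with the Hausdorff
metric. For $K\in\Kn$ we write $h(K,\cdot)$ for the support function,
$S(K,\cdot)$ for the surface area measure and $W_i(K)$ for the $i$th
quermassintegral, so that $W_0=V$ is volume. The unit ball is $B$, and
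$K[m]$ abbreviates $m$ copies of $K$. The Blaschke sum $K\,\#\,L$ is
the body, determined up to translation, with surface area measure
$S(K,\cdot)+S(L,\cdot)$.

The projection body $\Pi K$ is given by
$h(\Pi K,u)=\mathrm{vol}_{n-1}(K|u^\bot)$. Lutwak
\cite{lutwak85,lutwak93} showed that the main inequalities between
mixed volumes have counterparts for mixed projection bodies and their
polars. Schuster \cite{schuster06} extended these results from $\Pi$ to
the following class of maps.

\begin{defi}
A Blaschke Minkowski homomorphism is a continuous, translation
invariant map $\Phi:\Kn\to\Kn$ such that, for all $K,L\in\Kn$ and
$\vartheta\in SO(n)$,
\[\Phi(K\,\#\,L)=\Phi K+\Phi L\qquad\mbox{and}\qquad
\Phi(\vartheta K)=\vartheta\Phi K.\]
\end{defi}

Fix such a map $\Phi$. Our aim is a simpler proof of the main results
of \cite{schuster06}, which we collect in two theorems.

\begin{satz}\label{mixed}
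There is a continuous, symmetric map $\Phi:(\Kn)^{n-1}\to\Kn$ such
that, for $K_1,\ldots,K_l\in\Kn$ and $\lambda_1,\ldots,\lambda_l\geq0$,
not all zero,
\begin{equation}\label{expand}
\Phi(\lambda_1K_1+\cdots+\lambda_lK_l)=\sum_{j_1,\ldots,j_{n-1}}
\lambda_{j_1}\cdots\lambda_{j_{n-1}}\Phi(K_{j_1},\ldots,K_{j_{n-1}}).
\end{equation}
\end{satz}

\begin{satz}\label{main}
Let $0\leq i\leq n-1$ and $2\leq m\leq n-1$, and let $\bC$ be a list of
$n-1-m$ bodies in $\Kn$. For $K_1,\ldots,K_m,K,L\in\Kn$,
\begin{gather}
W_i(\Phi(K_1,\ldots,K_m,\bC))^m\geq\prod_{j=1}^mW_i(\Phi(K_j[m],\bC)),
\label{afphi}\\
W_i(\Phi((K+L)[m],\bC))^{\frac1{m(n-i)}}\geq
W_i(\Phi(K[m],\bC))^{\frac1{m(n-i)}}+W_i(\Phi(L[m],\bC))^{\frac1{m(n-i)}}.
\label{bmphi}
\end{gather}
If $\bC$ is empty or consists of copies of $B$, then equality holds in
\eqref{afphi} exactly when $K_1,\ldots,K_m$ are homothetic, and in
\eqref{bmphi} exactly when $K$ and $L$ are homothetic.
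\end{satz}

For $i=0$, the cases $m=n-1$ and $m=2$ of \eqref{afphi} and the case
$m=n-1$ of \eqref{bmphi} give the Minkowski, Aleksandrov Fenchel and
Brunn Minkowski inequalities \cite[Theorems 1.3--1.5]{schuster06}. The
full statement contains their general forms
\cite[6.4--6.8]{schuster06}.

The same proof applies to polar bodies. Write $A^*$ for the polar of
$A$ with respect to the origin, and $A^s$ for the polar with respect to
its Santal\'o point.

\begin{satzp}\label{polar}
Theorem \ref{main} with $i=0$, including the equality conditions,
remains true if $W_0(A)$ is replaced throughout by $V(A^s)^{-1}$. If
$\Phi$ is even, that is, $\Phi(-K)=\Phi K$ for all $K$, then $A^s=A^*$
for all the bodies $A$ that occur.
\end{satzp}

For even $\Phi$ this contains
\cite[Theorems $1.3_{\mathbf p}$--$1.5_{\mathbf p}$]{schuster06}. We
have not found the version for general $\Phi$ in the literature.

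All of these inequalities depend on the symmetry identity
\begin{equation}\label{sym}
V(K[n-1],\Phi L)=V(L[n-1],\Phi K).
\end{equation}
For $\Pi$ it is an instance of Fubini's theorem. A general $\Phi$ is
not given by a formula, and here lies the difficulty. In
\cite{schuster06}, identity \eqref{sym} is derived from the
representation of $\Phi$ as a spherical convolution \cite{schuster07}.
To obtain that representation, one extends $\Phi$ to lower dimensional
sets, recognizes it as a valuation, and applies McMullen's
classification \cite{mcmullen80}. The later proofs, which also cover
other degrees of homogeneity, rely on the decomposition of the space of
translation invariant valuations under $SO(n)$ \cite{abs11,ps12} or
again on integral representations \cite{bpsw14}; see \cite{bos26} for
recent work on mean section bodies.

We prove \eqref{sym} in a few lines from the definition. It is obvious
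when some rotation interchanges $K$ and $L$, and hence for congruent
bodies of revolution. Moreover, every polytope becomes a Blaschke
combination of congruent copies of one fixed body of revolution once a
ball is added to it. Additivity and continuity do the rest.

The remaining argument is shortened as well. One chain of inequalities
and one discussion of equality replace the six chains and four
discussions in \cite[Section 6]{schuster06}. Steiner points, the
classification of even homomorphisms and the auxiliary operator
$M_\Phi$ of that paper are not needed. Only the classical facts listed
in Section 2 are quoted.

Several ideas are borrowed. The chain \eqref{chain} and the use of mean
width for the equality cases are Lutwak's method
\cite{lutwak86,lutwak93}, as adapted in \cite{schuster06}, where the
description of the mixed operator by mixed bodies also appears.
Interchanging two points of the sphere is the familiar reason why zonal
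convolution is commutative. Centering a measure by a linear density is
a standard device for Blaschke additive maps, compare
\cite{kiderlen06}. The passage from Aleksandrov Fenchel to Brunn
Minkowski inequalities by the binomial theorem is classical.

For completeness we also treat the dual results
\cite[Theorems $1.2_{\mathbf d}$--$1.5_{\mathbf d}$]{schuster06}. Let
$\Sn$ be the set of star bodies $L$, given by continuous radial
functions $\rho(L,\cdot)\geq0$ on $\sph$, with the topology of uniform
convergence of these functions. The radial sum $\radd$ adds radial
functions, and the radial Blaschke sum adds their $(n-1)$st powers. Put
$\tilde W_i(L)=\frac1n\int_{\sph}\rho(L,u)^{n-i}du$. A radial Blaschke
Minkowski homomorphism is a continuous map $\Psi:\Sn\to\Sn$ that
commutes with rotations and turns radial Blaschke sums into radial
sums. We exclude the constant map with value $\{o\}$.

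\begin{satzd}\label{dual}
With $\Psi,\Sn,\radd,\tilde W_i$ in place of $\Phi,\Kn,+,W_i$, Theorem
\ref{mixed} holds, and \eqref{afphi} and \eqref{bmphi} hold reversed.
If no body is $\{o\}$ and the bodies in $\bC$ have positive radial
functions, then equality holds exactly when $K_1,\ldots,K_m$,
respectively $K$ and $L$, are dilates.
\end{satzd}

Some nondegeneracy is necessary here, and is tacit in
\cite{schuster06}: directions in which the radial function of a body in
$\bC$ vanishes affect neither side.

\section{Mixed Volumes}

The results quoted in this section can be found in Schneider's book
\cite{schneider14}, in Sections 5.1, 7.3, 7.4, 7.6, 8.1, 8.2 and 10.5.
We put $\kappa_n=V(B)$ and write $du$ for integration with respect to
spherical Lebesgue measure $S(B,\cdot)$.

{\it Minkowski's theorem} says that a finite nonnegative Borel measure
on $\sph$ is the surface area measure of a body in $\Kn$ if and only if
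it has centroid $o$ and is not concentrated on a great subsphere. The
body is unique up to translation.

Mixed volumes and mixed area measures are the symmetric, translation
invariant and Minkowski multilinear polarizations of $V(K)$ and
$S(K,\cdot)$. Mixed volumes are continuous and invariant under
simultaneous rotations. They are positive if $n-1$ of the arguments
belong to $\Kn$ and the remaining one is not a point, and
\[V(K_1,\ldots,K_{n-1},L)=\frac1n\int_{\sph}h(L,u)\,
dS(K_1,\ldots,K_{n-1},u).\]
In particular, $V_1(K,L):=V(K[n-1],L)$ is Blaschke additive in $K$ and
Minkowski additive in $L$. For $K_1,\ldots,K_{n-1}\in\Kn$, Minkowski's
theorem provides the {\it mixed body} $[K_1,\ldots,K_{n-1}]\in\Kn$ with
surface area measure $S(K_1,\ldots,K_{n-1},\cdot)$, see
\cite{lutwak86}. Thus
\begin{equation}\label{mixedbody}
V_1([K_1,\ldots,K_{n-1}],L)=V(K_1,\ldots,K_{n-1},L).
\end{equation}

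The {\it Aleksandrov Fenchel inequality} states that, for nonempty
compact convex sets and $1\leq m\leq n$,
\begin{equation}\label{af}
V(K_1,\ldots,K_n)^m\geq\prod_{j=1}^mV(K_j[m],K_{m+1},\ldots,K_n).
\end{equation}
Let $W_i(K,L)=V(K[n-1-i],B[i],L)$, so that $W_i(K)=W_i(K,K)$. For
$K,L\in\Kn$ and $0\leq i\leq n-2$, the {\it Minkowski inequality}
\begin{equation}\label{mink}
W_i(K,L)^{n-i}\geq W_i(K)^{n-i-1}W_i(L)
\end{equation}
holds, and it is strict unless $K$ and $L$ are homothetic.

For $K_1,\ldots,K_m\in\Kn$ and $2\leq m\leq n$, applying \eqref{af} to
the first $m-1$ bodies and then \eqref{mink} gives
\[V(K_1,\ldots,K_m,B[n-m])^{m(m-1)}\geq\prod_{j=1}^{m-1}W_{n-m}(K_j,K_m)^m
\geq\prod_{j=1}^mW_{n-m}(K_j)^{m-1}.\]
Hence
\begin{equation}\label{eqcase}
V(K_1,\ldots,K_m,B[n-m])^m=\prod_{j=1}^mW_{n-m}(K_j)
\quad\mbox{only if the $K_j$ are homothetic.}
\end{equation}

Finally, for $A\in\Kn$, the function
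$z\mapsto V((A-z)^*)=\frac1n\int_{\sph}h(A-z,u)^{-n}du$ has a unique
minimum point in the interior of $A$. This is the {\it Santal\'o point}
$s(A)$, and $A^s=(A-s(A))^*$. The gradient vanishes there, that is,
\begin{equation}\label{santalo}
\int_{\sph}u\,h(A-s(A),u)^{-n-1}du=o.
\end{equation}

\section{Blaschke Minkowski homomorphisms}

Call $\varphi:\Kn\to\mathbb{R}$ {\it Blaschke linear} if it is
continuous and translation invariant and satisfies
$\varphi(K\,\#\,L)=\varphi(K)+\varphi(L)$. In this case
$t\mapsto\varphi(t^{1/(n-1)}K)$ is additive and continuous on
$(0,\infty)$, hence linear. Therefore, for $a_j\geq0$,
\begin{equation}\label{linear}
S(M,\cdot)=\sum_ja_jS(K_j,\cdot)\qquad\mbox{implies}\qquad
\varphi(M)=\sum_ja_j\varphi(K_j).
\end{equation}

\begin{pf}[Proof of Theorem \ref{mixed}]
Put $\Phi(K_1,\ldots,K_{n-1})=\Phi[K_1,\ldots,K_{n-1}]$. By
\eqref{linear}, applied to the functions $K\mapsto h(\Phi K,u)$, this
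map inherits symmetry and multilinearity from the mixed area measure.
Since $\Phi(K,\ldots,K)=\Phi K$, we get \eqref{expand}. Continuity
follows from the polarization formula
\[(n-1)!\,h(\Phi(K_1,\ldots,K_{n-1}),\cdot)=
\sum_{J}(-1)^{n-1-|J|}\,h\Big(\Phi\Big(\sum_{j\in J}K_j\Big),\cdot\Big),\]
in which $J$ runs through the nonempty subsets of $\{1,\ldots,n-1\}$.
\end{pf}

For $u\in\sph$, let $E_u\in\Kn$ be a body with surface area measure
\[\kappa_n\delta_u+(1-u\cdot v)\,dv,\]
where $\delta_u$ is the unit mass at $u$. Minkowski's theorem applies,
because this measure is nonnegative, has full support, and has centroid
$o$ in view of $\int_{\sph}(u\cdot v)v\,dv=\kappa_nu$. By uniqueness,
$\vartheta E_u$ is a translate of $E_{\vartheta u}$ for every
orthogonal map $\vartheta$.

\begin{lem}\label{test}
A Blaschke linear function $\varphi$ that vanishes on all the bodies
$E_u$ is zero.
\end{lem}

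\begin{pf}
Let $P\in\Kn$ be a polytope with outer facet normals $u_j$, facet areas
$a_j$ and surface area $a=\sum a_j$. Since $\sum a_ju_j=o$, the linear
densities cancel in the sum
\begin{equation}\label{key}
\sum_ja_jS(E_{u_j},\cdot)=\kappa_nS(P,\cdot)+a\,S(B,\cdot).
\end{equation}
By \eqref{linear}, $\kappa_n\varphi(P)+a\,\varphi(B)=0$. Letting $P$
tend to $B$ gives $(n+1)\kappa_n\varphi(B)=0$. So $\varphi$ vanishes on
all polytopes and, by continuity, on $\Kn$.
\end{pf}

\begin{lem}\label{symmetry}
For all $K,L\in\Kn$, we have $V_1(K,\Phi L)=V_1(L,\Phi K)$.
\end{lem}

\begin{pf}
The difference $D(K,L)=V_1(K,\Phi L)-V_1(L,\Phi K)$ is Blaschke linear
in each argument and invariant under simultaneous rotations. Any
$u,v\in\sph$ are interchanged by a rotation: compose a reflection that
interchanges them with the reflection in a hyperplane containing $o$,
$u$ and $v$, which exists as $n\geq3$. Hence
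\[D(E_u,E_v)=D(E_v,E_u)=-D(E_u,E_v),\]
and $D(E_u,E_v)=0$. Now apply Lemma \ref{test} to each argument in
turn.
\end{pf}

By Lemma \ref{symmetry} and \eqref{mixedbody}, for every $M\in\Kn$,
\begin{equation}\label{swap}
V_1(M,\Phi(K_1,\ldots,K_{n-1}))=V(K_1,\ldots,K_{n-1},\Phi M).
\end{equation}
The body $\Phi B$ is rotation invariant, so $\Phi B=rB$ with $r>0$. The
choice $M=B$ yields
\begin{equation}\label{width}
W_{n-1}(\Phi(K_1,\ldots,K_{n-1}))=r\,V(K_1,\ldots,K_{n-1},B).
\end{equation}

\section{Inequalities for Blaschke Minkowski homomorphisms}

Let $F=W_i^{1/(n-i)}$. This functional is positive, translation
invariant and homogeneous of degree one. We use just one further
property:
\begin{itemize}
\item[$(*)$] For each $Q\in\Kn$ there is $Q'\in\Kn$ such that
$V_1(Q',A)\geq F(A)$ for all $A\in\Kn$, with equality for $A=Q$. Unless
$F=W_{n-1}$, equality holds only if $A$ is homothetic to $Q$.
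\end{itemize}
For $i=n-1$, take $Q'=B$. For $i\leq n-2$, take the dilate $Q'$ of the
mixed body $[Q[n-1-i],B[i]]$ for which
$V_1(Q',A)=W_i(Q,A)/F(Q)^{n-i-1}$. Then $(*)$ is a restatement of
\eqref{mink}.

\begin{pf}[Proof of Theorem \ref{main}]
{\it Step 1: Inequality \eqref{afphi}.} Put
$Q=\Phi(K_1,\ldots,K_m,\bC)$ and $A_j=\Phi(K_j[m],\bC)$. By $(*)$,
\eqref{swap} and \eqref{af},
\begin{equation}\label{chain}
\begin{split}
F(Q)^m&=V_1(Q',Q)^m=V(K_1,\ldots,K_m,\bC,\Phi Q')^m\\
&\geq\prod_{j=1}^mV(K_j[m],\bC,\Phi Q')
=\prod_{j=1}^mV_1(Q',A_j)\geq\prod_{j=1}^mF(A_j).
\end{split}
\end{equation}

{\it Step 2: Equality.} Homothetic $K_j$ give equality, by
multilinearity and translation invariance. Conversely, assume that
$F(Q)^m=\prod F(A_j)$. Then $W_{n-1}/F$ has the same value at
$Q,A_1,\ldots,A_m$. This is trivial if $F=W_{n-1}$, and otherwise these
bodies are homothetic, by $(*)$ and the last step of \eqref{chain}.
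Therefore $W_{n-1}(Q)^m=\prod W_{n-1}(A_j)$, which by \eqref{width}
reads
\[V(K_1,\ldots,K_m,\bC,B)^m=\prod_{j=1}^mV(K_j[m],\bC,B).\]
If $\bC=B[n-1-m]$, then the $K_j$ are homothetic by \eqref{eqcase}.

{\it Step 3: Inequality \eqref{bmphi}.} Property $(*)$ with $Q=X+Y$
gives
\[F(X+Y)=V_1(Q',X)+V_1(Q',Y)\geq F(X)+F(Y).\]
Let $a=F(\Phi(K[m],\bC))^{1/m}$ and $b=F(\Phi(L[m],\bC))^{1/m}$. By
multilinearity, this superadditivity and Step 1,
\begin{align*}
F(\Phi((K+L)[m],\bC))&\geq\sum_{k=0}^m\binom mkF(\Phi(K[m-k],L[k],\bC))\\
&\geq\sum_{k=0}^m\binom mka^{m-k}b^k=(a+b)^m.
\end{align*}
Homothetic $K$ and $L$ give equality, by homogeneity. Conversely,
equality forces equality in the term $k=1$, which involves both bodies
since $m\geq2$. If $\bC=B[n-1-m]$, Step 2 shows that $K$ and $L$ are
homothetic.
\end{pf}

For the polar inequalities we only have to verify $(*)$ for another
functional. The body $Q'$ will be a dilate of the curvature image of
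$Q$, see \cite[Section 10.5]{schneider14}.

\begin{pf}[Proof of Theorem \ref{polar}]
The functional $F(A)=V(A^s)^{-1/n}$ is positive, translation invariant
and homogeneous of degree one. To prove $(*)$, we may assume that
$s(Q)=s(A)=o$. By \eqref{santalo} and Minkowski's theorem, there is
$Q'\in\Kn$ with $dS(Q',u)=F(Q)^{n+1}h(Q,u)^{-n-1}du$. H\"older's
inequality gives
\[\Big(\int_{\sph}h(Q,u)^{-n}du\Big)^{n+1}\leq
\Big(\int_{\sph}\frac{h(A,u)}{h(Q,u)^{n+1}}\,du\Big)^{n}
\int_{\sph}h(A,u)^{-n}du,\]
with equality exactly when $A$ and $Q$ are dilates. As the left side
equals $(nF(Q)^{-n})^{n+1}$, this says that $V_1(Q',A)\geq F(A)$. So
$(*)$ holds, and Steps 1--3 apply without change.

For the second assertion, fix $x\in\sph$ and consider the Blaschke
linear function $\varphi(K)=h(\Phi(-K),x)-h(\Phi K,-x)$. Given $u$, let
$\vartheta$ be the rotation by $\pi$ in a two-dimensional subspace
containing $u$ and $x$. Then $-E_u$ is a translate of $\vartheta E_u$
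and $\vartheta^{-1}x=-x$, so $\varphi(E_u)=0$. By Lemma \ref{test},
$\Phi(-K)=-\Phi K$ for all $K$. If $\Phi$ is even, all values of
$\Phi$, and thus of the mixed operator, are therefore origin symmetric
and have Santal\'o point $o$.
\end{pf}

\section{Inequalities for radial Blaschke Minkowski homomorphisms}

In the dual setting, positivity takes the place of the symmetry
identity.

\begin{pf}[Proof of Theorem \ref{dual}]
The formula $T(\rho(L,\cdot)^{n-1})=\rho(\Psi L,\cdot)$ defines an
additive map $T$ of the cone of nonnegative continuous functions on
$\sph$ into itself. Such a map is monotone, hence positively
homogeneous, and extends to a positive, and so bounded, linear operator
on $C(\sph)$. Consequently
\[\rho(\Psi(L_1,\ldots,L_{n-1}),\cdot)=
T(\rho(L_1,\cdot)\cdots\rho(L_{n-1},\cdot))\]
defines a mixed operator with the required properties. Moreover,
$Tf\neq0$ if $f\geq0$ and $f\neq0$. Otherwise $T$ would annihilate all
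rotated copies of $f$. Finitely many of these have a strictly positive
sum, and monotonicity would give $T=0$.

Let $w$ be the product of the radial functions of the bodies in $\bC$,
let $\rho_j=\rho(K_j,\cdot)$, and for continuous $f\geq0$ put
\[N(f)=\Big(\frac1n\int_{\sph}T(fw)(u)^{n-i}du\Big)^{1/(n-i)}.\]
Then $\tilde W_i(\Psi(K_1,\ldots,K_m,\bC))=N(\rho_1\cdots\rho_m)^{n-i}$.
By continuity, it suffices to treat the case in which $w>0$ and no body
is $\{o\}$. In this case $N$ is sublinear, and $N(f)<N(g)$ whenever
$f\leq g$ and $f\neq g$. Dilate the $K_j$ so that $N(\rho_j^m)=1$. By
the arithmetic geometric mean inequality,
\[N(\rho_1\cdots\rho_m)\leq N\Big(\frac1m\sum_{j=1}^m\rho_j^m\Big)\leq1,\]
and $N(\rho_1\cdots\rho_m)=1$ exactly when $\rho_1=\cdots=\rho_m$. This
is the reverse of \eqref{afphi} with its equality condition. For
$f=\rho(K,\cdot)$ and $g=\rho(L,\cdot)$ it implies
\[N((f+g)^m)\leq\sum_{k=0}^m\binom mkN(f^{m-k}g^k)\leq
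\big(N(f^m)^{1/m}+N(g^m)^{1/m}\big)^m,\]
which is the reverse of \eqref{bmphi}. Dilates give equality, and the
term $k=1$ shows that no other bodies do.
\end{pf}

\section{Final remarks}

Inequalities of the type \eqref{af} and \eqref{mink} cannot be avoided
in a proof of Theorem \ref{main}. For $\Phi K=W_1(K)B$, the theorem
itself contains \eqref{af} for bodies in $\Kn$ with $K_n=B$ and $m<n$,
as well as \eqref{mink} with its equality condition for $i\geq1$.

The representation theorem of \cite{schuster07} was not used, but it
can be read off from \eqref{key}. That identity gives
\[h(\Phi K,x)=\frac1{\kappa_n}\int_{\sph}\big(h(\Phi E_u,x)-r\big)\,dS(K,u)\]
for polytopes $K$. The integrand is a continuous function of
$u\cdot x$, so the formula extends to $\Kn$ by the weak continuity of
surface area measures.

In \cite[Section 6]{schuster06} the inequalities for polars at the
origin are also proved for the maps, not necessarily even, with
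$h(\Phi K,u)=nV_1(K,R_u)$. Here $R_u$ is the copy with axis $u$ of a
fixed compact convex set of revolution that is not a point. This case
needs no symmetry identity. In the notation of Step 1, \eqref{af} gives
$h(Q,\cdot)^m\geq\prod h(A_j,\cdot)>0$ pointwise. By H\"older's
inequality, $V(Q^*)^m\leq\prod V(A_j^*)$, with equality only if $Q$ and
the $A_j$ are dilates. The functional $F(A)=V(A^*)^{-1/n}$ is
superadditive, by Minkowski's integral inequality with exponent $-n$,
and so Steps 2 and 3 apply as before.

Schuster asked whether the polar inequalities hold for every Blaschke
Minkowski homomorphism \cite[Section 8]{schuster06}. Theorem
\ref{polar} shows that they do when the center of polarity is the
Santal\'o point. The question for polars at the origin is not decided
here.

\end{document}
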